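\documentclass[a4paper,12pt]{amsart}

\usepackage[top=1.5in, bottom=1in, left=0.9in, right=0.9in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\hypersetup{colorlinks=true}

\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{lemma}[thm]{\bf Lemma}
\newtheorem{cor}[thm]{\bf Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{\bf Remark}
\newtheorem{example}[thm]{\bf Example}
\numberwithin{equation}{section}

\newcommand{\HH}[2]{\operatorname{H}^{#1}_{\mathfrak m}(#2)}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\chara}{char}
\DeclareMathOperator{\indeg}{indeg}
\DeclareMathOperator{\Sym}{Sym}
\def\ls{\leqslant}
\def\gs{\geqslant}
\def\fm{\mathfrak{m}}
\def\fp{\mathfrak{p}}
\def\ZZ{\mathbb Z}

\begin{document}

\title[On initial degrees of local cohomology of symmetric powers]{On initial degrees of local cohomology of symmetric powers}
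\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(R,\fm)$ be a Cohen-Macaulay standard graded algebra over a field of characteristic zero, and $E$ a finitely generated graded module that is locally free away from $\fm$. Dao and Monta\~no proved that, for $1\ls i<\dim R$, the initial degree of $\HH{i}{S^n(E)}$ is at least $-\beta n$ plus a constant, where $\beta$ is the largest degree of a minimal generator of the dual module $E^*$. We give a short elementary proof, which reads the bound off a single free resolution of $\Sym(E^*)$ over a polynomial ring. It needs no duality theorem and no Castelnuovo-Mumford regularity, and it treats all $i$ and $n$ at once. The argument also applies to rings whose lower local cohomology modules are Noetherian.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $R$ is a Noetherian standard graded algebra over a field $k$, and $\fm$ is its homogeneous maximal ideal. This note concerns the degrees in which the local cohomology of the symmetric powers $S^n(E)$ of a graded $R$-module $E$ begins. When $E$ is a conormal module, these degrees govern the Kodaira-type vanishing for thickenings studied in \cite{BBLSZ1,BBLSZ2,DM1,DM2}.

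We first fix notation. For a graded module $M$ we write
$$\indeg M=\inf\{j\mid M_j\neq 0\},\qquad \beta(M)=\sup\{j\mid (M/\fm M)_j\neq 0\},\qquad M^*=\Hom_R(M,R).$$
Maps of graded modules preserve degrees. As in \cite[Section 2]{DM2}, the module $E$ is always finitely generated.

For thickenings of a projective local complete intersection variety in characteristic zero, a linear lower bound on the initial degrees appears in \cite[5.6]{DM1}, following an observation of Lazarsfeld. Dao and Monta\~no then obtained a bound with an explicit slope, as a consequence of the main theorem of \cite{DM2}.

\begin{thm}[{\cite[1.2, 2.4]{DM2}}]\label{intro}
Suppose that $\chara k=0$ and that $R$ is Cohen-Macaulay of dimension $d\gs 2$. If $E$ is a finitely generated graded $R$-module such that $E_\fp$ is free for all primes $\fp\neq\fm$, then for some $\varepsilon\in\ZZ$ the inequality
$$\indeg\HH{i}{S^n(E)}\gs-\beta(E^*)\,n+\varepsilon$$
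holds whenever $n\gs1$ and $1\ls i<d$.
\end{thm}

The original proof compares $S^n(E)$ with $S^n(E^*)^*$ through divided powers. For $i\gs2$ it passes to the local cohomology of $S^n(E^*)\otimes_R\omega$, where $\omega$ is the canonical module, by a generalization of Horrocks duality \cite[2.2]{DM2}. It concludes with a module version \cite[2.1]{DM2} of the theorem of Trung and Wang on asymptotic regularity \cite{TW}. The case $i=1$ has a separate argument. Later, Bhatt, Blickle, Lyubeznik, Singh, and Zhang \cite{BBLSZ2} proved a linear bound for thickenings in every characteristic. They also work with symmetric powers of the conormal bundle, using Serre duality, Serre vanishing, and derived divided powers. Their slope is a sufficiently large constant rather than $\beta(E^*)$.

Our purpose is to prove Theorem \ref{intro} using only Hilbert's basis theorem and the long exact sequence of local cohomology. The key observation is that $\HH{i}{S^n(E)}$ is a subquotient of $G_{i-1}^*$, for any graded free resolution $G_\bullet$ of $S^n(E^*)$. It therefore suffices to bound the degrees of the generators of $G_{i-1}$, and one resolution of $\Sym(E^*)$ does this for all $n$.

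The ingredients have well-known antecedents. The comparison with $S^n(E^*)^*$ is taken from \cite{DM2}, where the case $i=1$ already uses the embedding of this module in $G_0^*$. Cutting one bigraded resolution into strands is the device of Kodiyalam \cite{Kod} and of Cutkosky, Herzog, and Trung \cite{CHT}, and it lies at the root of the regularity results mentioned above. Shifting local cohomology along an almost exact complex is classical; see the acyclicity lemma in \cite{PS}, as well as \cite[1.6]{GLP} and \cite[Section 3]{KPU}, where it bounds top degrees. What we add is the application of this shifting to the \emph{duals} of the strands. This bounds initial degrees directly, and so removes the detour through duality and regularity.

Section \ref{linearSec} contains the complete proof. In Section \ref{extSec}, which is not needed for Theorem \ref{intro}, we weaken the Cohen-Macaulay hypothesis and record the consequence for powers of ideals.

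\section{Dual Resolutions and the Linear Bound}\label{linearSec}

We use two standard vanishing facts: $\HH{p}{R}=0$ for $p<\depth R$, and $\HH{p}{K}=0$ for $p\gs1$ if $K$ has finite length (see \cite[Section 3.5]{BH}).

\begin{lemma}\label{shift}
Let $0\to M\to F^1\to F^2\to\cdots$ be a complex of finitely generated graded $R$-modules, with each $F^j$ free, whose localization at every prime $\fp\neq\fm$ is exact. If $1\ls i<\depth R$, then $\HH{i}{M}$ is a graded subquotient of $F^i$. In particular, $\indeg\HH{i}{M}\gs\indeg F^i$.
\end{lemma}

\begin{proof}
Set $C^0=M$, and for $j\gs1$ let $C^j$ be the cokernel of the map into $F^j$. The induced map $C^{j-1}\to F^j$ has cokernel $C^j$. Its kernel is a cohomology module of the complex, so it has finite length. Thus for $p\gs1$ the module $C^{j-1}$ and its image in $F^j$ have the same $p$th local cohomology, and we get exact sequences
\begin{equation}\label{les}
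\HH{p-1}{C^j}\longrightarrow\HH{p}{C^{j-1}}\longrightarrow\HH{p}{F^j}.
\end{equation}
The last term is zero for $p\ls i$. Hence there are surjections
$$\HH{0}{C^i}\twoheadrightarrow\HH{1}{C^{i-1}}\twoheadrightarrow\cdots\twoheadrightarrow\HH{i}{C^0}=\HH{i}{M},$$
and $\HH{0}{C^i}$ is a submodule of $C^i$, which is a quotient of $F^i$.
\end{proof}

The next lemma is the argument of \cite{CHT,Kod}, applied to a symmetric algebra.

\begin{lemma}\label{strands}
Let $N$ be a finitely generated graded $R$-module, generated in degrees at most $b\in\ZZ$. There are integers $c_0=0,c_1,c_2,\ldots$ with the following property: for every $n\gs1$, the module $S^n(N)$ has a graded free resolution $G_\bullet$ in which $G_j$ is finitely generated in degrees at most $bn+c_j$.
\end{lemma}

\begin{proof}
Choose homogeneous generators of $N$, of degrees $a_1,\ldots,a_u\ls b$. They present $\Sym(N)$ as a bigraded quotient of $P=R[T_1,\ldots,T_u]$, where $R_t$ has bidegree $(t,0)$ and $T_l$ has bidegree $(a_l,1)$. As $P$ is Noetherian, $\Sym(N)$ has a resolution by finitely generated bigraded free $P$-modules $L_j$, with $L_0=P$. Pick $c_j$ so that $s-bt\ls c_j$ for each bidegree $(s,t)$ of a basis element of $L_j$; we may take $c_0=0$.

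Let $G_\bullet$ be the part of $L_\bullet$ whose second degree is $n$. It is a resolution of $S^n(N)$ by free $R$-modules. A basis element $g\in L_j$ of bidegree $(s,t)$ contributes to the basis of $G_j$ the finitely many elements $T^\nu g$ with $|\nu|=n-t$. Each of these has degree at most $b(n-t)+s\ls bn+c_j$.
\end{proof}

We can now prove Theorem \ref{intro}, with a constant that is read off the resolution $L_\bullet$. If $E^*=0$, then $E_\fp=0$ for all $\fp\neq\fm$, so each $S^n(E)$ with $n\gs 1$ has finite length and there is nothing to prove. Otherwise Theorem \ref{intro} is the following statement with $b=\beta(E^*)$ and $\depth R=d$; one takes $\varepsilon=-\max\{c_0,\ldots,c_{d-2}\}$.

\begin{thm}\label{main}
Suppose that $\chara k=0$, and let $E$ be a finitely generated graded $R$-module such that $E_\fp$ is free for all primes $\fp\neq\fm$. Let $b\gs\beta(E^*)$ be an integer, and let $c_j$ be the integers of Lemma \ref{strands} for $N=E^*$. Then for $n\gs1$ and $1\ls i<\depth R$ we have
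$$\indeg\HH{i}{S^n(E)}\gs-bn-c_{i-1}.$$
\end{thm}

\begin{proof}
Fix $n$, and define a graded map $\theta\colon S^n(E)\to S^n(E^*)^*$ by
$$\theta(e_1\cdots e_n)(f_1\cdots f_n)=\sum_{\sigma\in\mathfrak S_n}f_{\sigma(1)}(e_1)\cdots f_{\sigma(n)}(e_n).$$
This is well defined because the sum is multilinear, and symmetric both in the $e_l\in E$ and in the $f_l\in E^*$. Let $G_\bullet$ be the resolution of $S^n(E^*)$ given by Lemma \ref{strands}. Composing $\theta$ with the inclusion $S^n(E^*)^*\subseteq G_0^*$ gives a complex
\begin{equation}\label{complex}
0\longrightarrow S^n(E)\longrightarrow G_0^*\longrightarrow G_1^*\longrightarrow G_2^*\longrightarrow\cdots.
\end{equation}

We check that \eqref{complex} is exact at a prime $\fp\neq\fm$. Symmetric powers and duals of finitely generated modules commute with localization. Let $x_1,\ldots,x_r$ be a basis of $E_\fp$, with dual basis $y_1,\ldots,y_r$. For monomials of degree $n$, the value $\theta_\fp(x^\mu)(y^\nu)$ is $\mu_1!\cdots\mu_r!$ if $\mu=\nu$, and is zero otherwise. Since $\chara k=0$, the map $\theta_\fp$ is an isomorphism. Moreover, $S^n(E^*)_\fp$ is free, so its resolution $(G_\bullet)_\fp$ splits and remains exact after dualizing. This proves the exactness.

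Lemma \ref{shift}, with $F^j=G_{j-1}^*$, now gives
$$\indeg\HH{i}{S^n(E)}\gs\indeg G_{i-1}^*\gs-bn-c_{i-1},$$
where the second inequality holds because $G_{i-1}^*$ is a direct sum of modules $R(a)$ with $a\ls bn+c_{i-1}$.
\end{proof}

For $i=1$ the bound has no constant term, and it can be attained for every $n$.

\begin{example}
Suppose that $\depth R\gs2$, and let $E=\fm(b)$. Then $E^*\cong R(-b)$, so $\beta(E^*)=b$. The surjection $S^n(E)\to\fm^n(bn)$ has a kernel of finite length, and therefore $\HH{1}{S^n(E)}\cong(R/\fm^n)(bn)$. This module has initial degree exactly $-bn$.
\end{example}

\begin{remark}
The characteristic was used only to invert $\theta_\fp$. Over any field, the same proof gives the bound of Theorem \ref{main} for $S^n(E^*)^*$ in place of $S^n(E)$. For $S^n(E)$ itself the hypothesis on $k$ cannot be dropped; see \cite[2.14]{DM2}.
\end{remark}

\section{Non-Cohen-Macaulay Rings and Powers of Ideals}\label{extSec}

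In this section we keep track of the last term of \eqref{les} instead of assuming that it vanishes. Only the constant in the bound changes.

\begin{thm}\label{general}
Let $k$, $E$, and $b$ be as in Theorem \ref{main}. Fix $i\gs1$, and suppose that $\HH{p}{R}$ is Noetherian for $1\ls p\ls i$. Then there is an integer $\varepsilon$ such that $\indeg\HH{i}{S^n(E)}\gs-bn+\varepsilon$ for all $n\gs1$.
\end{thm}

\begin{proof}
Choose an integer $\delta\ls0$ with $\indeg\HH{p}{R}\gs\delta$ for $1\ls p\ls i$. Neither the construction of \eqref{complex} nor that of \eqref{les} involved the depth of $R$. With $C^0=S^n(E)$ and $F^j=G_{j-1}^*$, the sequences \eqref{les} give
$$\indeg\HH{p}{C^{j-1}}\gs\min\{\indeg\HH{p-1}{C^j},\ \delta+\indeg F^j\}\qquad\text{for }1\ls p\ls i.$$
Apply this for $(p,j)=(i,1),(i-1,2),\ldots,(1,i)$, and use $\indeg\HH{0}{C^i}\gs\indeg F^i$. Since $\indeg F^j\gs-bn-c_{j-1}$, the result follows with $\varepsilon=\delta-\max\{c_0,\ldots,c_{i-1}\}$.
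\end{proof}

The deduction of \cite[2.6]{DM2} from Theorem \ref{intro} now goes through without assuming that $R/I$ is Cohen-Macaulay. For a polynomial ring $R$ and an equidimensional $R/I$, the existence of some linear bound is known in every characteristic by \cite[1.2]{BBLSZ2}.

\begin{cor}
Suppose that $\chara k=0$. Let $I\subseteq\fm$ be a homogeneous ideal such that $I_\fp$ is generated by a regular sequence for every prime $\fp\neq\fm$ containing $I$. Put $A=R/I$ and $b=\max\{0,\beta(\Hom_A(I/I^2,A))\}$. Fix $i\gs1$, and suppose that $\HH{p}{A}$ is Noetherian for $1\ls p\ls i$. Then there is an integer $\varepsilon$ such that $\indeg\HH{i}{R/I^n}\gs-bn+\varepsilon$ for all $n\gs1$.
\end{cor}

\begin{proof}
The associated graded ring of an ideal generated by a regular sequence is a polynomial ring on the classes of that sequence \cite[1.1.8]{BH}. Hence the $A$-module $E=I/I^2$ is locally free away from $\fm$, and the surjections $S^t(E)\to I^t/I^{t+1}$ have kernels of finite length. By Theorem \ref{general} over $A$, there is an $\varepsilon$ with $\indeg\HH{i}{I^t/I^{t+1}}\gs-bt+\varepsilon$ for all $t\gs1$. As $\HH{i}{A}$ is Noetherian, we can decrease $\varepsilon$ so that this also holds for $t=0$. The module $R/I^n$ has a filtration with factors $I^t/I^{t+1}$ for $0\ls t<n$, and $b\gs0$, so the bound follows from the long exact sequences.
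\end{proof}

\end{document}
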